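\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathrm{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\De}{\Delta}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Au}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\rl}{\mathrm{r}_\ell}
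\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lan}[1]{\langle #1\rangle}

\title{On the Godement--Jacquet factors of modular representations
of inner forms of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Let $\D$ be a central division algebra over a non-archimedean local field, and let
$\ell$ be a prime other than the residue characteristic. Droschl \cite{Dro} expressed
the Godement--Jacquet factors of an irreducible $\ell$-modular representation of
$\GL_n(\D)$ in terms of its aperiodic multisegment. We give a short proof of his
theorem, for all $\D$ and all such $\ell$. The inverse of the $L$-factor is easily seen
to divide the predicted polynomial, so only its degree has to be determined. We
determine it with one explicit test function.

\tableofcontents

\section{Introduction}

Let $\F$ be a non-archimedean local field whose residue field has $q$ elements and
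characteristic $p$, let $\D$ be a central division $\F$-algebra of dimension $d^2$, and
put $G_n=\GL_n(\D)$. Godement and Jacquet \cite{GJ} attached $L$-, $\epsilon$- and
$\gamma$-factors to the irreducible complex representations of $G_n$, and Jacquet
\cite{Jac} computed them from the Langlands classification. For a prime $\ell\neq p$,
M\'inguez \cite{Min} defined these factors over $\fl$ and computed them for banal
representations. The general modular case was settled by Droschl \cite{Dro}. This
computation is the main application of the theory built in that paper, and it is the
theorem we reprove. The other results of \cite{Dro} are not treated here.

The statement needs some notation. Fix $R\in\{\fl,\ql\}$. To a cuspidal
$R$-representation $\rho$, M\'inguez and S\'echerre \cite{MS} attach an unramified
character $v_\rho$ and segments $[a,b]_\rho=(\rho v_\rho^a,\ldots,\rho v_\rho^b)$. Let
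$e(\rho)$ be the number of isomorphism classes among the $\rho v_\rho^i$, unless that
number is $1$, in which case $e(\rho)=\ell$. A multisegment is a finite formal sum of
segments. It is \emph{aperiodic} if no sum $\sum_{i=0}^{e(\rho)-1}[a+i,b+i]_\rho$ is part
of it; over $\ql$ this is no condition. Aperiodic multisegments $\fm$ parametrize the
irreducible representations $\Z(\fm)$, and we write $\lan\fm=\Z(\fm)^*$ for the
Aubert--Zelevinsky dual.

Call a segment $\De=[a,b]_\rho$ \emph{polar} if $q^d\neq1$ in $R$ and $\rho$ is the
character $\chi\circ\mathrm{Nrd}$ of $G_1$ for an unramified character $\chi$ of
$\F^\times$. With $\varpi_\F$ a uniformizer of $\F$, set
\[
P_\De(T)=\begin{cases}
1-\chi(\varpi_\F)\,q^{-db+\frac{1-d}{2}}\,T&\text{if $\De$ is polar,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 5 and \S5.3]{Dro}}]\label{T:main}
Let $\psi$ be a non-trivial additive character of $\F$. Every segment $\De$ satisfies
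$L(\lan\De,T)=P_\De(T)^{-1}$. Every aperiodic multisegment $\fm=\De_1+\ldots+\De_k$
satisfies
\[
L(\lan\fm,T)=L(\lan{\De_1}\times\ldots\times\lan{\De_k},T)=\prod_{i=1}^kL(\lan{\De_i},T),
\]
\[
\epsilon(T,\lan\fm,\psi)=\prod_{i=1}^k\epsilon(T,\lan{\De_i},\psi),\qquad
\gamma(T,\lan\fm,\psi)=\prod_{i=1}^k\gamma(T,\lan{\De_i},\psi).
\]
\end{theorem}

Standard arguments show that $L(\lan\fm,T)^{-1}$ divides $\prod_iP_{\De_i}$. The
difficulty is to show that no pole is lost, and the essential case is that of $k$ polar
segments. Then it suffices to prove $\deg L(\lan\fm,T)^{-1}\ge k$. We do this in
Section \ref{S:par}, in two steps.
\begin{enumerate}
\item Let $K$ be a standard parahoric subgroup whose first block has size $k$. If its
characteristic function does not act by zero on $\pi$, then $\deg L(\pi,T)^{-1}\ge k$.
This is a count of Hermite normal forms.
\item For $\pi=\lan\fm$ such a $K$ exists. The non-degeneracy condition which defines
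$\Z(\fm)$ implies that a sign element of the Iwahori--Hecke algebra does not kill
$\Z(\fm)$, and the duality turns this element into a multiple of the characteristic
function of $K$.
\end{enumerate}

\begin{rem}
Let us compare this with the proof in \cite{Dro}, the only one we know of in the
modular case. It develops intertwining operators, $\square$-irreducible and $P$-regular
representations and $\rho$-derivatives over $\fl$, and computes the derivatives of
$\Z(\fm)$ by a matching algorithm. It then argues by induction on the degree of $\fm$,
using the functional equation to recover the poles which the induction misses. A later
proof for complex coefficients \cite{Dro2} avoids the functional equation, but rests on
derivatives, intertwining operators and Howe duality. None of these tools enters our
computation of the $L$-factor, and no statement of \cite{Dro} is used.

We start from the same published foundations as \cite{Dro}: the basic properties of
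$\Z(\fm)$ from \cite{MS}, the dual from \cite{MSI}, the general theory of \cite{Min},
and classical results in characteristic zero. From \cite{MSI} we also take the
description of the dual on Iwahori-fixed vectors, which is how the dual is constructed
there. The only $L$-factors we quote are those of cuspidal representations and of
twisted Steinberg representations over $\ql$.
\end{rem}

Both steps have antecedents. For the maximal compact subgroup, the first is Tamagawa's
computation \cite{Tam}, \cite[Lemma 6.10]{GJ}. Other test functions, for complex standard
modules of $\GL_n(\F)$, were given by Humphries \cite{Hum}. The link between Whittaker
models and the sign character of the Hecke algebra is due over $\mathbb{C}$ to
Barbasch--Moy \cite{BM} and Reeder \cite{Ree}, and Chan--Savin \cite{CS} applied it to
Bernstein--Zelevinsky derivatives. Modulo $\ell$, the same link underlies Vign\'eras'
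work on Schur algebras \cite{VigS}. We prove directly the form of it that we need.

\section{Notation and preliminaries}
\counterwithin{theorem}{subsection}

\subsection{Conventions}
Let $\fo$ be the ring of integers of $\D$ and $\fp=\varpi\fo$ its maximal ideal, so that
$\fo/\fp$ has $Q=q^d$ elements. We write $|g|$ for the absolute value of the reduced
norm of $g\in G_n$; thus $|\varpi|=q^{-1}$. For an unramified character $\chi$ of $G_1$
one has $v_\chi=|\cdot|^d$. We fix compatible square roots of $q$ in $\ql$ and $\fl$.
Haar measures are $R$-valued, and open pro-$p$ subgroups have non-zero volume. The
characteristic function of a set $X$ is $\one_X$.

Representations of $G_n$ are smooth and of finite length, hence admissible, and
$\sigma\le\pi$ means that $\sigma$ is a subquotient of $\pi$. A composition $\alpha$ of
$n$ has a reverse $\overline\alpha$ and defines a block upper triangular parabolic
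subgroup $P_\alpha$ with Levi factor $G_\alpha$. Normalized parabolic induction and
restriction are $\mathrm{Ind}_\alpha$ (or $\times$) and $r_\alpha$. The sum $\RR$ of the
Grothendieck groups of the $G_n$ is a commutative ring under $\times$
\cite[Proposition 2.6]{MS}. On Grothendieck groups, reduction modulo $\ell$, denoted
$\rl$, commutes with $\mathrm{Ind}_\alpha$ and $r_\alpha$ \cite[\S1.2]{MS}.

\subsection{Classification and duality}
Put $[a,b]_\rho^\lor=[-b,-a]_{\rho^\lor}$ and extend this additively to multisegments.

\begin{theorem}[{\cite[\S6, 9.28, 9.36, 9.39]{MS}, \cite[\S1.2]{MSI}}]\label{T:MS}
\leavevmode
\begin{enumerate}
\item If $\fm$ is aperiodic, the cuspidal support of $\Z(\fm)$ is the sum of all entries
of the segments of $\fm$, and $\Z(\fm)^\lor\cong\Z(\fm^\lor)$.
\item $\Z(\fm_1+\ldots+\fm_s)\le\Z(\fm_1)\times\ldots\times\Z(\fm_s)$.
\item If $\pi_1,\pi_2$ are irreducible and no member of the cuspidal support of $\pi_1$
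is an unramified twist of a member of that of $\pi_2$, then $\pi_1\times\pi_2$ is
irreducible.
\item Every supercuspidal $\rho$ over $\fl$ is the reduction of an integral cuspidal
$\tilde\rho$ over $\ql$. For an integral unramified character $\tilde\chi$ of $G_1$ with
reduction $\chi$, one has $\rl(\Z([a,b]_{\tilde\chi}))=\Z([a,b]_\chi)$.
\end{enumerate}
\end{theorem}

The Aubert involution is
$\Au=\sum_\alpha(-1)^{\#\alpha}\,\mathrm{Ind}_\alpha\circ r_\alpha$, where $\#\alpha$ is
the number of parts of $\alpha$. It is a ring automorphism of $\RR$
(\cite[Theorem 1.7]{Aub}, \cite[Appendix]{MSb}). For irreducible $\sigma$, let
$c(\sigma)$ be the number of terms in its cuspidal support. By \cite[Theorem 2.5]{MSI},
exactly one irreducible term of $\Au(\sigma)$ has the same cuspidal support as $\sigma$.
This term is $\sigma^*$, and its coefficient is $(-1)^{c(\sigma)}$.

\begin{lemma}\label{L:dual}
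If $\fm=\fm_1+\ldots+\fm_s$ is aperiodic, then
$\lan\fm\le\lan{\fm_1}\times\ldots\times\lan{\fm_s}$ and
$\lan\fm^\lor\cong\lan{\fm^\lor}$.
\end{lemma}

\begin{proof}
Let $\Pi=\rho_1\times\ldots\times\rho_c$ with the $\rho_i$ cuspidal. By Frobenius
reciprocity and the Geometric Lemma, an irreducible $\sigma\le\Pi$ has $c(\sigma)\le c$,
with equality only if its cuspidal support is $\rho_1+\ldots+\rho_c$. By the Geometric
Lemma again, $\mathrm{Ind}_\alpha r_\alpha(\Pi)$ is a multiple of $\Pi$ in $\RR$. So if
$\RR^{c}$ denotes the span of the irreducible $\sigma$ with $c(\sigma)\le c$, we have
\[
\RR^{c}\times\RR^{c'}\subseteq\RR^{c+c'},\qquad
\Au(\sigma)\equiv(-1)^{c(\sigma)}\sigma^*\pmod{\RR^{c(\sigma)-1}}.
\]
Take $c=c(\Z(\fm))=\sum_ic(\Z(\fm_i))$ and apply $\Au$ to the decomposition
$\Z(\fm_1)\times\ldots\times\Z(\fm_s)=\sum_\sigma n_\sigma\sigma$ in $\RR$. This gives
\[
\lan{\fm_1}\times\ldots\times\lan{\fm_s}\equiv
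\sum_{c(\sigma)=c}n_\sigma\sigma^*\pmod{\RR^{c-1}}.
\]
All $n_\sigma$ are non-negative and $n_{\Z(\fm)}>0$, whence the first claim.

By Casselman's duality \cite[II.3.8]{Vig} and the commutativity of $\RR$, the
contragredient of $\mathrm{Ind}_\alpha r_\alpha(\sigma)$ equals
$\mathrm{Ind}_{\overline\alpha}r_{\overline\alpha}(\sigma^\lor)$ in $\RR$. Hence $\Au$
commutes with contragredients, and the second claim follows from Theorem \ref{T:MS}(1).
\end{proof}

\subsection{Godement--Jacquet local factors}
Let $\Sch_n$ be the space of locally constant, compactly supported functions
$M_n(\D)\to R$. For a representation $(\pi,V)$ of $G_n$, $\phi\in\Sch_n$ and $v\in V$, put
\[
\zeta(\phi,v)=\sum_{N\in\mathbb{Z}}T^N\int_{|g|=q^{-N}}
\phi(g)\,|g|^{\frac{dn-1}{2}}\,\pi(g)v\dd g\ \in V((T)).
\]
Let $\LL(\pi)$ be the $R[T^{\pm1}]$-module spanned by the series
$\lambda(\zeta(\phi,v))$, $\lambda\in V^\lor$. If an open pro-$p$ subgroup $K$ fixes
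$\phi$ on the left, all coefficients of $\zeta(\phi,v)$ lie in the finite-dimensional
space $V^K$. We may therefore replace $V^\lor$ in this definition by \emph{any} family of
linear forms, smooth or not, which separates the points of $V$. In particular,
$\sigma\le\pi$ implies $\LL(\sigma)\subseteq\LL(\pi)$.

For irreducible $\pi$ one has $\LL(\pi)=P(\pi,T)^{-1}R[T^{\pm1}]$ for a unique polynomial
$P(\pi,T)$ with constant term $1$, and $L(\pi,T)=P(\pi,T)^{-1}$ \cite[\S2]{Min}. Lemma
\ref{L:ind} below extends this definition to products of irreducible representations.
The $\gamma$-factor is the one in the functional equation \cite[Theorem 2.3]{Min}, and
$\epsilon$ is defined by
\begin{equation}\label{E:eps}
\gamma(T,\pi,\psi)=\epsilon(T,\pi,\psi)\,\frac{L(\pi^\lor,q^{-1}T^{-1})}{L(\pi,T)}.
\end{equation}

\begin{theorem}[{\cite[\S\S3, 4, 7]{GJ}, \cite[2.5, 3.1, 4.2]{Min}}]\label{T:GJ}
\leavevmode
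\begin{enumerate}
\item If $\rho$ is cuspidal and $[0,0]_\rho$ is not polar, then $P(\rho,T)=1$.
\item Let $R=\ql$. For polar $\De$, the representation $\lan\De=\pm\Au(\Z(\De))$ is an
unramified twist of the Steinberg representation, and $P(\lan\De,T)=P_\De(T)$.
\item Let $R=\ql$. If $\pi\le\rho_1\times\ldots\times\rho_s$ is irreducible and the
$\rho_i$ are supercuspidal, then $\gamma(T,\pi,\psi)=\prod_i\gamma(T,\rho_i,\psi)$.
\item Let $\tilde\pi$ be irreducible and integral over $\ql$, let $\pi$ be an irreducible
constituent of $\rl(\tilde\pi)$, and let $\tilde\psi$ lift $\psi$. Then the factors of
$\tilde\pi$ can be reduced modulo $\ell$, $P(\pi,T)$ divides $\rl(P(\tilde\pi,T))$, and
$\gamma(T,\pi,\psi)=\rl(\gamma(T,\tilde\pi,\tilde\psi))$.
\end{enumerate}
\end{theorem}

The next lemma is \cite[Theorem 3.4]{GJ} in characteristic zero and appears over $\fl$ in
\cite[\S5.3]{Dro}. We give the classical argument, with a finite sum in place of the
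integral over $\GL_n(\fo)$, a group whose volume may vanish.

\begin{lemma}\label{L:ind}
For representations $(\sigma_i,V_i)$ of $G_{n_i}$, $i=1,2$, we have
$\LL(\sigma_1\times\sigma_2)=\LL(\sigma_1)\LL(\sigma_2)$.
\end{lemma}

\begin{proof}
Let $\alpha=(n_1,n_2)$ and $n=n_1+n_2$, and write elements of $P_\alpha$ as
$b=\left(\begin{smallmatrix}m_1&x\\0&m_2\end{smallmatrix}\right)$. A left Haar measure
is $\mathrm{d}b=|m_1|^{-dn_2}\dd m_1\dd m_2\dd x$, and the modulus character is
$\delta(b)=|m_1|^{dn_2}|m_2|^{-dn_1}$. Hence
\[
|b|^{\frac{dn-1}{2}}\,\delta(b)^{\frac12}\dd b
=|m_1|^{\frac{dn_1-1}{2}}\,|m_2|^{\frac{dn_2-1}{2}}\dd m_1\dd m_2\dd x.
\]
Let $\phi\in\Sch_n$ and $h\in\sigma_1\times\sigma_2$ be fixed on the right by an open
pro-$p$ subgroup $K$. The integral of a right $K$-invariant function $f$ over
$P_\alpha gK$ is $c_g\int f(bg)\dd b$, where
$c_g=\mathrm{vol}(K)/\mathrm{vol}(P_\alpha\cap gKg^{-1})\neq0$. Choose representatives
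$g\in\GL_n(\fo)$, including $1$, of the finitely many such double cosets. Then
\begin{equation}\label{E:ind}
\zeta(\phi,h)(1)=\sum_gc_g\,(\zeta\otimes\zeta)(\phi^g,h(g)),\qquad
\phi^g(m_1,m_2)=\int\phi(bg)\dd x.
\end{equation}
Here $\phi^g\in\Sch_{n_1}\otimes\Sch_{n_2}$, and $\zeta\otimes\zeta$ is the bilinear map
which sends $(\phi_1\otimes\phi_2,v_1\otimes v_2)$ to
$\zeta(\phi_1,v_1)\otimes\zeta(\phi_2,v_2)$. The values of $\zeta(\phi,h)$ at the other
points of $\GL_n(\fo)$ are obtained by translating $\phi$ on the left. This proves
$\subseteq$.

Conversely, given $\phi_i$ and $v_i$, choose $\phi$ with $\phi^1=\phi_1\otimes\phi_2$.
For small enough $K$ there is a $K$-fixed $h$ supported on $P_\alpha K$ with
$h(1)=v_1\otimes v_2$. The sum in \eqref{E:ind} then reduces to
$c_1\,\zeta(\phi_1,v_1)\otimes\zeta(\phi_2,v_2)$, which proves $\supseteq$.
\end{proof}

\section{Parahoric subgroups and poles}\label{S:par}
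Throughout this section $Q\neq1$ in $R$, and $G=G_n$.

\subsection{The Iwahori--Hecke algebra}\label{S:hecke}
For a composition $\alpha$ of $n$, let $\mathfrak{A}_\alpha\subseteq M_n(\fo)$ be the
order of matrices which are block upper triangular of type $\alpha$ modulo $\fp$. Let
$K_\alpha=\mathfrak{A}_\alpha^\times$, and let $K_\alpha^+$ be the kernel of the map
$K_\alpha\to\prod_i\GL_{\alpha_i}(\fo/\fp)$ given by the diagonal blocks. Let $W_\alpha$
be the group of permutation matrices in $K_\alpha$, and $s_i$ the transposition
$(i,i+1)$.

The Iwahori subgroup $I=K_{(1,\ldots,1)}$ has a pro-$p$ subgroup of index $(Q-1)^n$, so
we may normalize $\mathrm{vol}(I)=1$. Then $e_I=\one_I$ is an idempotent of the
convolution algebra $\HH=C_c^\infty(G)$. Put $H=e_I\HH e_I$, $S_g=\one_{IgI}$ and
$S_i=S_{s_i}$. We use the following standard facts \cite[I.3]{Vig}. Every double coset
$IgI$ contains a monomial matrix, and every $S_g$ is invertible in $H$. If $w$ is a
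permutation and $s_iw$ is longer than $w$, then
\begin{equation}\label{E:rel}
S_iS_w=S_{s_iw},\qquad S_iS_{s_iw}=(Q-1)S_{s_iw}+QS_w.
\end{equation}
The subalgebra $H_\alpha\subseteq H$ of functions supported on $K_\alpha$ has the basis
$(S_w)_{w\in W_\alpha}$ and is generated by the $S_i$ with $s_i\in W_\alpha$.

Over $\mathbb{C}$, the following description of the dual goes back to \cite{MW} and
\cite{Kato}.

\begin{theorem}[{\cite[\S\S1.3--1.4 and Introduction, nos.~10 and 12]{MSI}}]\label{T:tau}
An irreducible representation $\sigma$ of $G$ has $\sigma^I\ne0$ if and only if its
cuspidal support consists of unramified characters of $G_1$. There is an involutive
automorphism $\tau$ of $H$ with $\tau(S_i)=Q-1-S_{n-i}$ such that, for all such
$\sigma$, the $H$-module $(\sigma^*)^I$ is the twist of $\sigma^I$ by $\tau$.
\end{theorem}

Let $U$ be the upper unitriangular subgroup of $G$. For a representation $(\pi,V)$, let
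$j\colon V\to V_U$ be the projection onto the coinvariants, with the unnormalized action
of the diagonal matrices. We recall why $j$ is injective on $V^I$. If $v\in V^I$ and
$j(v)=0$, the average of $v$ over every sufficiently large compact open subgroup of $U$
is zero. Let $t=\mathrm{diag}(\varpi_\F^{n-1},\ldots,\varpi_\F,1)^m$. By the Iwahori
factorization of $I$, the vector $\pi(t)^{-1}\pi(S_t)v$ is a multiple of the average of
$v$ over $t^{-1}(I\cap U)t$, which is zero for large $m$. As $S_t$ is invertible, $v=0$.

\subsection{A test function}

\begin{prop}\label{P:test}
Let $(\pi,V)$ be an irreducible representation of $G$, and let $\alpha$ be a composition
of $n$ with first part $k$. If $\pi(\one_{K_\alpha})\neq0$, then $\deg P(\pi,T)\ge k$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of matrices in $\mathfrak{A}_\alpha$ all of whose diagonal
blocks, except possibly the first, are invertible modulo $\fp$. It is compact and open in
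$M_n(\D)$, and $K_\alpha\Omega K_\alpha=\Omega$. We compute $\zeta(\one_\Omega,v)$.

Write $g\in\Omega\cap G$ as $\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$
with $A$ of size $k$. The matrix
$\left(\begin{smallmatrix}1&0\\C&E\end{smallmatrix}\right)$ lies in $K_\alpha$, and right
multiplication by its inverse turns the last $n-k$ rows of $g$ into $(0\ \ 1)$. Column
operations by the matrices
$\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)\in\GL_n(\fo)$, which lie in
$K_\alpha$, then put $g$ in Hermite normal form. Thus $gK_\alpha$ contains an upper
triangular matrix $b$ such that
\begin{itemize}
\item the last $n-k$ rows of $b$ are those of the identity matrix;
\item for $i\le k$, the $i$-th diagonal entry is $\varpi^{a_i}$ with $a_i\ge0$, and the
$n-i$ entries to its right lie in a fixed set of representatives of
$\fo/\varpi^{a_i}\fo$.
\end{itemize}
All such $b$ lie in $\Omega$, and they are distinct even in $G/\GL_n(\fo)$, by the
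uniqueness of the normal form. So $\Omega\cap G$ is the disjoint union of the cosets
$bK_\alpha$, and $\prod_{i\le k}Q^{(n-i)a_i}$ of them have given exponents
$a_1,\ldots,a_k$.

Let $t_i$ be the diagonal matrix with $\varpi$ in position $i$ and $1$ elsewhere, and
let $X_i$ be the operator $q^{-\frac{dn-1}{2}}Q^{n-i}\,t_i$ on $V_U$. The $X_i$ are
invertible and commute. Since $b$ acts on $V_U$ as $t_1^{a_1}\cdots t_k^{a_k}$, summing
over $b$ gives a product of geometric series:
\begin{equation}\label{E:key}
j\bigl(\zeta(\one_\Omega,v)\bigr)
=\prod_{i=1}^k(1-X_iT)^{-1}\;j\bigl(\pi(\one_{K_\alpha})v\bigr),\qquad v\in V.
\end{equation}

Put $Y=j(\pi(\one_{K_\alpha})V)$. This space is finite-dimensional, and it is non-zero
because $j$ is injective on $V^I$. As $\Omega\cap G$ is also a union of cosets
$K_\alpha g$, the left side of \eqref{E:key} has its coefficients in $Y$. So $Y$ is
stable under the coefficients of the series $\prod_i(1-X_iT)^{-1}$, and hence under those
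of its inverse. These operators commute, so they have a common eigenvector
$y=j(\pi(\one_{K_\alpha})v)\neq0$ in $Y$:
\[
\prod_{i=1}^k(1-X_iT)\,y=f(T)\,y,\qquad f\in R[T],\quad f(0)=1.
\]
The degree of $f$ is exactly $k$, since $X_1\cdots X_k$ is invertible. Now \eqref{E:key}
reads $j(\zeta(\one_\Omega,v))=f(T)^{-1}y$. Therefore $f^{-1}\in\LL(\pi)$, that is, $f$
divides $P(\pi,T)$.
\end{proof}

\subsection{Non-degeneracy and the dual}
For $i\ne i'$, let $U_{i,i'}$ be the group of elementary matrices whose $(i,i')$-entry
lies in $\fo$. Let $I_\alpha^-\subseteq K_\alpha$ be the inverse image of the lower
unitriangular subgroup of $\prod_i\GL_{\alpha_i}(\fo/\fp)$; it is a pro-$p$ group. Fix a
non-degenerate character $\theta$ of $I_\alpha^-/K_\alpha^+$, that is, one which is
non-trivial on $U_{i+1,i}$ for every $s_i\in W_\alpha$. Let $e_\theta\in\HH$ be the
idempotent which projects onto the $\theta$-eigenspace of $I^-_\alpha$. For $f\in\HH$ and
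$s_i\in W_\alpha$ we then have:
\begin{equation}\label{E:kill}
\begin{aligned}
e_\theta f&=0\quad\text{if $f$ is left $U_{i+1,i}$-invariant},\\
fe_\theta&=0\quad\text{if $f$ is right $U_{i+1,i}$-invariant}.
\end{aligned}
\end{equation}

\begin{prop}\label{P:sign}
Let $(\sigma,V)$ be an irreducible representation of $G$ with $e_IV\neq0$ and
$e_\theta V\neq0$. Then $\sigma^*(\one_{K_{\overline\alpha}})\neq0$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{E:cyc}
e_\theta\HH e_I=e_\theta H,\qquad e_I\HH e_\theta=He_\theta.
\end{equation}
The group $I_\alpha^-$ is conjugate to the pro-$p$ radical of $I$ by a permutation
matrix, so $G$ is the union of the sets $I_\alpha^-gI$ with $g$ monomial. Hence
$e_\theta\HH e_I$ is spanned by the $e_\theta\one_{gI}$ with $g$ monomial. For such $g$,
the group $gIg^{-1}$ contains the diagonal subgroup of $I$ and, for each $i$, one of
$U_{i+1,i}$ and $U_{i,i+1}$.

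If it contains $U_{i+1,i}$ for some $s_i\in W_\alpha$, then $e_\theta\one_{gI}=0$ by
\eqref{E:kill}. Otherwise it contains $U_{i,i+1}$ for all $s_i\in W_\alpha$. These groups
and the diagonal subgroup generate $I$ modulo its normal subgroup $K_\alpha^+$. So the
left $K_\alpha^+$-average $f$ of $\one_{gI}$ is left $I$-invariant, and
$e_\theta\one_{gI}=e_\theta f\in e_\theta H$. This proves the first equality in
\eqref{E:cyc}. The second follows from the first for $\theta^{-1}$, by applying
$g\mapsto g^{-1}$.

Put $z=e_Ie_\theta e_I\in H_\alpha$. Since $V$ is irreducible,
$\HH e_IV=V=\HH e_\theta V$. With \eqref{E:cyc} this gives
\[
0\neq e_IV=e_I\HH e_\theta\HH e_IV=HzH\,V.
\]
So $z$ does not act by zero on $\sigma^I$. By Theorem \ref{T:tau}, the element
$x=\tau(z)\in H_{\overline\alpha}$ does not act by zero on $(\sigma^*)^I$.

It remains to identify $x$. For $s_i\in W_\alpha$, the element $e_I+S_i$ is the
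characteristic function of the group $I\cup Is_iI$, which contains $U_{i+1,i}$. Hence
$S_iz=-z$ by \eqref{E:kill}. Applying $\tau$, we get $S_ix=Qx$ for all
$s_i\in W_{\overline\alpha}$. Write $x=\sum_{w\in W_{\overline\alpha}}x_wS_w$. If $s_iw$
is longer than $w$, comparing the coefficients of $S_w$ by means of \eqref{E:rel} gives
$Qx_{s_iw}=Qx_w$. So all $x_w$ are equal, and $x$ is a multiple of
$\one_{K_{\overline\alpha}}$.
\end{proof}

\begin{prop}\label{P:deg}
If $\fm$ is an aperiodic sum of $k\ge1$ polar segments, then $\deg P(\lan\fm,T)\ge k$.
\end{prop}

\begin{proof}
Let $V$ be the space of $\Z(\fm)$. As $\fm$ is aperiodic, $e_IV\neq0$ by Theorems
\ref{T:MS}(1) and \ref{T:tau}.

Let $\mu$ be the partition whose $i$-th part is the number of segments of $\fm$ of length
at least $i$. Thus $\mu_1=k$. Put $\alpha=\overline\mu$. By its definition
\cite[\S8 and 9.19]{MS}, $\Z(\fm)$ is the constituent of the product of the $\Z(\De)$,
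$\De\in\fm$, whose Jacquet module $r_\alpha$ has a residually non-degenerate subquotient.
For segments of unramified characters, this term means that the
$(G_\alpha\cap K_\alpha^+)$-fixed vectors of the subquotient form a representation of
$\prod_i\GL_{\alpha_i}(\fo/\fp)$ with a non-degenerate constituent, in other words one in
which $\theta$ occurs. By Jacquet's lemma \cite[II.3.3]{Vig}, the equivariant map
\[
V^{K_\alpha^+}\longrightarrow r_\alpha(V)^{G_\alpha\cap K_\alpha^+}
\]
is surjective. Taking eigenspaces of pro-$p$ groups is exact, so $e_\theta V\neq0$.

Proposition \ref{P:sign} now shows that $\one_{K_\mu}$ does not act by zero on
$\lan\fm$, and Proposition \ref{P:test} gives the claim.
\end{proof}

\section{Computation of the local factors}
We return to arbitrary $Q$ and prove Theorem \ref{T:main}. Let
$\fm=\De_1+\ldots+\De_k$ be aperiodic.

\subsection{The \texorpdfstring{$L$}{L}-factor}
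We first check that $P(\lan\De,T)$ divides $P_\De$ for every segment $\De=[a,b]_\rho$. If
$\De$ is not polar, this follows from
$\lan\De\le\rho v_\rho^a\times\ldots\times\rho v_\rho^b$, Lemma \ref{L:ind} and Theorem
\ref{T:GJ}(1). If $\De$ is polar and $R=\ql$, it is Theorem \ref{T:GJ}(2). If $\De$ is
polar and $R=\fl$, lift $\rho$ to an unramified character $\tilde\rho$ and put
$\tilde\De=[a,b]_{\tilde\rho}$. By Theorem \ref{T:MS}(4),
$\rl(\lan{\tilde\De})=\pm\Au(\Z(\De))$, which contains $\lan\De$. So $P(\lan\De,T)$
divides $\rl(P_{\tilde\De})=P_\De$ by Theorem \ref{T:GJ}(2) and (4).

Lemmas \ref{L:dual} and \ref{L:ind} now give
\begin{equation}\label{E:div}
P(\lan\fm,T)\ \Big|\ \prod_{i=1}^kP_{\De_i}(T).
\end{equation}
Write $\fm=\fm_1+\fm_2$, where $\fm_1$ collects the polar segments. Their number $k_1$ is
the degree of the right side of \eqref{E:div}. We claim that the left side has degree at
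least $k_1$. We may assume $k_1>0$. Then $Q\neq1$, so no entry of a segment of $\fm_2$
is an unramified character of $G_1$. By Theorem \ref{T:MS}(1) and (3),
$\lan{\fm_1}\times\lan{\fm_2}$ is irreducible, and by Lemma \ref{L:dual} it is $\lan\fm$.
Lemma \ref{L:ind} and Proposition \ref{P:deg} yield
\[
\deg P(\lan\fm,T)\ \ge\ \deg P(\lan{\fm_1},T)\ \ge\ k_1.
\]
Both sides of \eqref{E:div} have constant term $1$, so they are equal. A single segment
is aperiodic, so in particular $P(\lan\De,T)=P_\De(T)$. Together with Lemma \ref{L:ind},
this proves all assertions of Theorem \ref{T:main} about $L$-factors.

\subsection{The \texorpdfstring{$\gamma$- and $\epsilon$}{gamma- and epsilon}-factors}
Theorem \ref{T:GJ}(3) also holds over $\fl$. Indeed, lift the $\rho_i$ by Theorem
\ref{T:MS}(4). Then $\pi$ occurs in the reduction of some irreducible
$\tilde\pi\le\tilde\rho_1\times\ldots\times\tilde\rho_s$, and by Theorem \ref{T:GJ}(4) the
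identity for $\tilde\pi$ reduces to the one for $\pi$.

Realize each $\lan{\De_i}$ as a subquotient of a product $\Pi_i$ of supercuspidal
representations. By Lemma \ref{L:dual}, $\lan\fm\le\Pi_1\times\ldots\times\Pi_k$, and so
\[
\gamma(T,\lan\fm,\psi)=\prod_{i=1}^k\gamma(T,\lan{\De_i},\psi).
\]
Finally, $\fm^\lor$ is aperiodic. The formula for its $L$-factor and Lemma \ref{L:dual}
give $L(\lan\fm^\lor,T)=\prod_iL(\lan{\De_i}^\lor,T)$. The formula for the
$\epsilon$-factor now follows from \eqref{E:eps}, and Theorem \ref{T:main} is proved.
\qed

\begin{rem}
If all segments of $\fm$ are polar, the polynomial $f$ from the proof of Proposition
\ref{P:test}, taken for $\pi=\lan\fm$ and $\alpha=\mu$, equals $P(\lan\fm,T)$. So
$L(\lan\fm,T)$ is a single zeta integral, with the test function $\one_\Omega$, which
depends only on the lengths of the segments.
\end{rem}

\end{document}
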